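\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}

\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\eps}{\varepsilon}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bn}{\mathbf n}
\newcommand{\be}{\mathbf e}
\newcommand{\bt}{\mathbf t}
\newcommand{\bU}{\mathbf U}
\newcommand{\one}{\mathbf 1}
\newcommand{\cK}{\mathcal K}
\DeclareMathOperator{\pol}{pol}
\DeclareMathOperator{\cyc}{cyc}

\title[Subtraction-free rationality for maps in positive genus]{Subtraction-free rationality of the generating series of maps in positive genus}
\author{Claude}
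\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The series of rooted maps of genus $g$, counted by vertices and faces, is a rational function of two series of trees. Albenque and Lepoutre proved this combinatorially, and refined it to maps with a prescribed scheme. We show that for $g\ge1$ these functions are $\N$-rational: they count the words of a regular language in which trees are substituted for the letters.

More generally, we obtain subtraction-free formulas for bipartite maps with two vertex weights and for general maps, with arbitrary face degrees and any number of boundaries. By a second method, we obtain subtraction-free formulas in every genus for doubly rooted constellations and hypermaps.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this article is the enumeration of rooted maps on the orientable surface of genus $g$. Let $M_g(z_\bullet,z_\circ)$ be their generating series, with a weight $z_\bullet$ per vertex and $z_\circ$ per face. Bender and Canfield \cite{BC} found a rational parametrization of $M_g(z,z)$, which has the following bivariate version.

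\begin{theorem}[Arqu\`es \cite{Arq}; Bender, Canfield and Richmond \cite{BCR}; Arqu\`es and Giorgetti \cite{AG}]\label{thm:old}
Let $T_\bullet,T_\circ$ be the power series without constant term such that
\begin{equation}\label{eq:T}
T_\bullet=z_\bullet+T_\bullet^2+2T_\bullet T_\circ,\qquad T_\circ=z_\circ+T_\circ^2+2T_\bullet T_\circ ,
\end{equation}
and set $a=1-2T_\bullet-2T_\circ$ and $\Delta=a^2-4T_\bullet T_\circ$. For $g\ge1$, the series $\Delta^{5g-3}M_g$ is a polynomial in $T_\bullet$ and $T_\circ$.
\end{theorem}

The series $T_\bullet$ and $T_\circ$ count Schaeffer's blossoming trees \cite{Sch}. Using the bijection of Lepoutre \cite{Lep}, Albenque and Lepoutre \cite{AL} gave a combinatorial proof that $M_g$ is rational in $T_\bullet$ and $T_\circ$. They split $M_g$ into finitely many series $M_{\mathfrak u}$, indexed by \emph{unrooted schemes} $\mathfrak u$, and showed that each of them is rational. Do{\l}\k{e}ga and Lepoutre \cite{DL} carried this approach over to non-orientable surfaces.

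The goal set in \cite{AL} is to see a map as a simple object carrying trees. Rationality does not yet say that this object is simple. The rational series that count objects with a linear structure, namely the words of a regular language, are the \emph{$\N$-rational} ones. They are built from the variables by sums, products and the operation $f\mapsto1/(1-f)$. Even in one variable, a rational series with nonnegative integer coefficients need not be of this kind, see \cite{BM,BR}. In \cite{AL}, the maps are counted by algebraic series of Motzkin walks, and rationality results from a symmetry of their sum. Our first result strengthens the conclusion.

\begin{theorem}\label{thm:biv}
Let $g\ge1$.
\begin{enumerate}
\item[(i)] The series $M_g$ is a polynomial with nonnegative integer coefficients in $T_\bullet$, $T_\circ$, $1/\Delta$ and $a/\Delta$. In particular, it is an $\N$-rational function of $T_\bullet$ and $T_\circ$.
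\item[(ii)] For every unrooted scheme $\mathfrak u$ of genus $g$, the series $M_{\mathfrak u}$ is an $\N$-rational function of $T_\bullet$ and $T_\circ$.
\end{enumerate}
\end{theorem}

The sphere must be excluded, since $M_0=T_\bullet T_\circ(1-2T_\bullet-2T_\circ)$ has negative coefficients.

\medskip
Maps are in bijection with bipartite quadrangulations, and part (i) is a special case of a statement about all face degrees. Let $BC_g$ be the series of bipartite maps of genus $g$ rooted at a black corner, with weights $z_\bullet$ and $z_\circ$ per black and white vertex, and $d_k$ per face of degree $2k$. (Their duals are the bicolorable maps of \cite{AL}.) The corresponding series of trees are given by
\begin{equation}\label{eq:Tgen}
T_\bullet=z_\bullet+\sum_{k\ge1}d_k\sum_{i\ge0}\binom ki\binom{k-1}iT_\bullet^{k-i}T_\circ^{i}
\end{equation}
and the same equation with the colors exchanged.

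\begin{theorem}\label{thm:main}
For every $g\ge1$, there is a polynomial $\Pi_g\in\N[R,\gamma_0,\dots,\gamma_{6g-3}]$, homogeneous of degree $2g-1$ in the $\gamma_j$, such that
\[
BC_g=\Pi_g(T_\bullet T_\circ,\gamma_0,\dots,\gamma_{6g-3}),
\]
where the $\gamma_j$ are the series of walks on a finite graph described in Lemma~\ref{lem:gamma}. In particular, if the face degrees are bounded, $BC_g$ is an $\N$-rational function of $T_\bullet$, $T_\circ$ and the $d_k$.

The $\N$-rationality also holds for general maps with bounded face degrees, with the tree series~\eqref{eq:RS}. In both models, it holds for maps with $n\geq1$ boundaries of prescribed degrees whenever $2g-2+n>0$.
\end{theorem}

Bipartite maps are the case $m=2$ of $m$-constellations, which have $m$ colors of vertices. They are also particular hypermaps, that is, maps with properly bicolored faces, a family which encodes the Ising model. For these two families we need a second root.

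\begin{theorem}\label{thm:hyp}
Consider either $m$-constellations, with one weight per vertex color and one per face degree, or hypermaps, with a vertex weight and one weight per face color and degree. Assume that the face degrees are bounded. For every $g\ge0$, the series of doubly rooted objects of genus $g$ is a $\Q_+$-rational function of the weights and of the tree series \eqref{eq:mobiles}.
\end{theorem}

Rationality with signs is well understood for such models. For general maps it follows from the work of Ambj{\o}rn, Chekhov, Kristjansen and Makeenko \cite{ACKM} and from Eynard's topological recursion \cite{Eyn}. Bipartite maps were treated by Chapuy and Fang \cite{CF} and by Kazarian and Zograf \cite{KZ}. Topological recursion for constellations and hypermaps with all the above weights is proved in \cite{BCCG,BDKS}. Recently, Borot, Giacchetto and Merkens \cite{BGM} gave a bijective meaning to the recursion for maps, in terms of series of annular maps and coefficient extraction. To our knowledge, positivity in terms of the tree series has not been established before, even for $M_g$.

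The recursion behind Theorem~\ref{thm:main} is the topological recursion. What we add is a basis in which each of its steps is subtraction-free: the two branch points are kept together, instead of being treated separately as in \cite{ACKM,Eyn}. For Theorem~\ref{thm:hyp}, we expand the string equations of biorthogonal polynomials by Taylor's formula. This method goes back to Bessis, Itzykson and Zuber \cite{BIZ}, see also \cite{EW,FG}. It produces terms of both signs, and we remove the negative ones by averaging over reflections, over hook characters and over the orders of the colors. This is in the spirit of Griffiths' correlation inequality \cite{Gri}, and of the positive formulas for one-face maps in \cite{GS,PS}.

Two questions remain open. Our theorems imply that maps are equinumerous with words carrying trees, but the proofs do not give a natural bijection. Moreover, we could not remove the second root in Theorem~\ref{thm:hyp} for $g\geq1$, see Remark~\ref{rem:open}.

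\medskip
\textbf{Organization of the article:} Section~\ref{sec:def} recalls $\N$-rational series and Tutte's equation. Theorems~\ref{thm:main} and~\ref{thm:biv}(i) are proved in Section~\ref{sec:main}, and Theorem~\ref{thm:biv}(ii) in Section~\ref{sec:schemes}. Section~\ref{sec:hyp}, which is independent of these two sections, contains the proof of Theorem~\ref{thm:hyp}.

\section{Notations, definitions and Tutte's equation}\label{sec:def}

\subsection{Subtraction-free rational series}
Let $\mathbb K$ be $\N$ or the set $\Q_+$ of nonnegative rational numbers. The \emph{$\mathbb K$-rational series} in given commuting variables form the smallest set that contains the polynomials with coefficients in $\mathbb K$ and is closed under sums, products, and $f\mapsto1/(1-f)$ for $f$ without constant term. If $\mathsf M$ is a square matrix of such polynomials without constant terms, the entries of $(1-\mathsf M)^{-1}$ are $\mathbb K$-rational \cite{BR}. They count walks on a finite graph. A \emph{$\mathbb K$-rational function} of some series is obtained by substituting these series for the variables.

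\begin{theorem}[Soittola \cite{Soi}, see also {\cite[Chapter 8]{BR}}]\label{thm:soi}
A rational series in one variable with coefficients in $\N$ is $\N$-rational if it has a unique pole of minimal modulus, of any multiplicity.
\end{theorem}

\subsection{Maps with boundaries}
We fix $L$ and set $d_k=0$ for $k>L$. Two models are treated together, distinguished by a parameter $\eta$. Each comes with two series $R,S$ and a polynomial $V$, and we write $\Lambda=\zeta+S+R/\zeta$.

\smallskip\noindent\emph{Bipartite maps} ($\eta=1$). Vertices have weight $z_\bullet$ or $z_\circ$, and only black corners are called \emph{rootable}. With $T_\bullet,T_\circ$ as in \eqref{eq:Tgen}, we set
\[
R=T_\bullet T_\circ,\qquad S=T_\bullet+T_\circ,\qquad z=z_\bullet,\qquad V(x)=x+z_\bullet-z_\circ-\sum_kd_kx^k .
\]
Then $\Lambda=(\zeta+T_\bullet)(\zeta+T_\circ)/\zeta$, and \eqref{eq:Tgen} reads $T_\bullet=z_\bullet+\sum_kd_k[\zeta^0](\zeta+T_\bullet)\Lambda^{k-1}$.

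\smallskip\noindent\emph{General maps} ($\eta=0$). Vertices have weight $z$, and all corners are rootable. We set $V(x)=x-\sum_kd_kx^{k-1}$, and let $R,S$ be the series of mobiles \cite{BDG} defined by
\begin{equation}\label{eq:RS}
R=z+\sum_kd_k[\zeta^{-1}]\Lambda^{k-1},\qquad S=\sum_kd_k[\zeta^0]\Lambda^{k-1}.
\end{equation}

In both models, the \emph{size} of a face is its number of rootable corners, and a \emph{boundary} is a face with a marked rootable corner. Let $W_{g,n}(x_1,\dots,x_n)$ be the series of maps of genus $g$ with $n$ distinct numbered boundaries. The $i$-th boundary has weight $x_i^{-\ell-1}$ if it has size $\ell$, and any other face of size $k$ has weight $d_k$. We add the term $z/x_1$ to $W_{0,1}$.

Write $x=x_1$ and $I=\{x_2,\dots,x_n\}$. Deleting the root edge of the first boundary gives Tutte's equation, see \cite[Section 2]{BGM} for $\eta=0$ and \cite{KZ} for $\eta=1$. It states that
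\begin{multline}\label{eq:tutte}
\mathcal E_{g,n}:=V(x)W_{g,n}(x,I)-x^\eta\Big(W_{g-1,n+1}(x,x,I)+\sum_{h,\,J\subset I}W_{h,1+|J|}(x,J)W_{g-h,n-|J|}(x,I\setminus J)\\
+\sum_{y\in I}\partial_y\frac{W_{g,n-1}(x,I\setminus y)-W_{g,n-1}(I)}{x-y}\Big)
\end{multline}
contains no negative power of $x$. For $\eta=1$, the term $z_\bullet-z_\circ$ of $V$ corrects the weight of a white vertex isolated by the deletion. Apart from the term $z/x_1$, every $W_{g,n}$ is $O(x_i^{-2})$ in each variable. With this normalization the equations have a unique solution, by induction on $2g+n$, then on the degree in the $d_k$, then on the power of $1/x$.

\subsection{Discs}
Set $\xi=x-S$ and $\sigma=\xi^2-4R$, and let $\xi_i,\sigma_i$ be their values at $x_i$. We have
\[
\sigma^{-1/2}=\sum_{i\ge0}m_ix^{-i-1},\qquad m_i=[\zeta^0]\Lambda^i\in\N[R,S],
\]
so that the polynomial part of $V/\sqrt\sigma$ is $1-\mu$, where
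\begin{equation}\label{eq:mu}
\mu(x)=\sum_kd_k\sum_{i=0}^{k+\eta-2}m_i\,x^{k+\eta-2-i}.
\end{equation}
The next formula is classical. We check it in our normalization.

\begin{lemma}\label{lem:disc}
We have $V-2x^\eta W_{0,1}=(1-\mu)\sqrt\sigma$.
\end{lemma}

\begin{proof}
Define $W$ by this formula and put $x=\Lambda$, so that $\sqrt\sigma=\zeta-R/\zeta$. Write $V(\Lambda)=V_++V_0+V_-$ according to the sign of the power of $\zeta$. The Laurent polynomial $(1-\mu)\sqrt\sigma$ has positive part $V_+$ and changes sign under $\zeta\mapsto R/\zeta$, so it equals $V_+-V_-$. Hence $x^\eta W=V_-+V_0/2$, and
\[
x^\eta W\,(V-x^\eta W)=(V_-+V_0/2)(V_++V_0/2)=\tfrac14\big(V^2-(1-\mu)^2\sigma\big)
\]
is a polynomial in $x$. We must check that $W\sim z/x$ and that this polynomial is divisible by $x^\eta$.

If $\eta=0$, then \eqref{eq:RS} says that $V_0=0$ and $V_-\sim z/\zeta$, as required. If $\eta=1$, we use $(V_++V_0)(-T)=[\zeta^0]\,V(\Lambda)/(1+T/\zeta)$. By \eqref{eq:Tgen}, this equals $z_\bullet$ for $T=T_\bullet$ and $2z_\bullet-z_\circ$ for $T=T_\circ$. Since $V_+(-T_\circ)=V_-(-T_\bullet)$, these two values add up to $V(0)+V_0$. Thus $V_0=2z_\bullet$, and $V_++V_0/2$ vanishes at $\zeta=-T_\bullet$, where $x=0$.
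\end{proof}

\section{Maps with arbitrary degrees: proof of Theorem~\ref{thm:main}}\label{sec:main}

\subsection{Expansions in powers of $\sigma$}
For $j\in\mathbb Z$, set $e_{2j}=\sigma^j$ and $e_{2j+1}=\xi\sigma^j$. The relation $\xi^2=\sigma+4R$ gives a multiplication table with no minus sign:
\begin{equation}\label{eq:table}
e_ie_j=\begin{cases}e_{i+j}+4R\,e_{i+j-2}&\text{if $i$ and $j$ are odd,}\\ e_{i+j}&\text{otherwise.}\end{cases}
\end{equation}
Every rational function $f$ of $x$ has a unique $\sigma$-adic expansion $\sum_{j\ge j_0}f_je_j$. We set $\pol f=\sum_{j<0}f_je_j$. Then $f-\pol f$ has no pole at the zeros of $\sigma$.

Write $1-\mu\equiv a-b\xi$ modulo $\sigma$, with $a$ and $b$ independent of $x$, and set $\Delta=a^2-4Rb^2$. This series has constant term $1$, so $1-\mu$ is prime to $\sigma$.

\begin{definition}
The series $\gamma_0,\gamma_1,\dots$ are defined by $\displaystyle\Gamma(x):=\frac{x^\eta}{1-\mu(x)}=\sum_{j\ge0}\gamma_je_j$.
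\end{definition}

\begin{lemma}\label{lem:gamma}
Let $\mathsf X$ be the adjacency matrix of the graph on $\{0,\dots,2r-1\}$ with steps $i\to i+1$ of weight $1$, steps $i\to i$ of weight $S$ and, for odd $i$, steps $i\to i-1$ of weight $4R$. For $j<2r$,
\[
\gamma_j=\big(\mathsf X^\eta(1-\mu(\mathsf X))^{-1}\big)_{0,j}.
\]
Hence $\gamma_j$ is an $\N$-rational function of $R$, $S$ and the $d_k$. Moreover, $\Delta^{\lfloor j/2\rfloor+1}\gamma_j$ is a polynomial in these quantities.
\end{lemma}

\begin{proof}
By \eqref{eq:table}, $\mathsf X$ is the matrix of the multiplication by $x=S+e_1$ modulo $\sigma^r$. This gives the formula. By \eqref{eq:mu}, the entries of $\mu(\mathsf X)$ are linear forms in the $d_k$ with coefficients in $\N[R,S]$. Finally, $(a+b\xi)(1-\mu)=\Delta-\sigma\nu$ for some polynomial $\nu$, so that $\Gamma=x^\eta(a+b\xi)\sum_i\nu^i\sigma^i/\Delta^{i+1}$.
\end{proof}

We also need the expansion of the kernel
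\[
K(x_1,x_2)=\frac{\xi_1\xi_2-4R}{(x_1-x_2)^2}.
\]
Multiplying its numerator and denominator by $(\xi_1+\xi_2)^2$, we obtain
\begin{equation}\label{eq:K}
K=\frac{(\xi_1\xi_2+4R)(\sigma_1+\sigma_2)+2\sigma_1\sigma_2}{(\sigma_2-\sigma_1)^2}
=\sum_{j\ge0}\Big((2j+1)(\xi_1\xi_2+4R)+2j\sigma_2\Big)\frac{\sigma_1^j}{\sigma_2^{j+1}}.
\end{equation}
This is a combination of products $e_i(x_1)e_j(x_2)$ with $j<0$, with coefficients in $\N[R]$.

\subsection{The recursion}
Set $\Omega_{0,2}=K/2$. For $2g-2+n>0$, define $\Omega_{g,n}(x,I)=\pol(\Gamma Q_{g,n}/\sigma)$, where $Q_{1,1}=R/\sigma$ and otherwise
\begin{equation}\label{eq:Q}
Q_{g,n}=\Omega_{g-1,n+1}(x,x,I)+\sum_{h,\,J\subset I}\Omega_{h,1+|J|}(x,J)\,\Omega_{g-h,n-|J|}(x,I\setminus J).
\end{equation}
Terms containing $\Omega_{0,1}$ or a negative genus are omitted.

\begin{example}\label{ex:first}
The first two values are $\Omega_{1,1}=R(\gamma_0e_{-4}+\gamma_1e_{-3}+\gamma_2e_{-2}+\gamma_3e_{-1})$ and
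\[
\Omega_{0,3}=\frac{2R}{\sigma_1\sigma_2\sigma_3}\Big(\gamma_0(\xi_1\xi_2+\xi_1\xi_3+\xi_2\xi_3+4R)+\gamma_1\big(\xi_1\xi_2\xi_3+4R(\xi_1+\xi_2+\xi_3)\big)\Big).
\]
\end{example}

Define the \emph{depth} of $\gamma_j$ as $\lfloor j/2\rfloor$ and that of $e_j$ as $-\lfloor j/2\rfloor-1$. The depth of a product of such symbols is the sum of their depths.

\begin{proposition}\label{prop:pos}
For $2g-2+n>0$, the function $\Omega_{g,n}$ is a finite linear combination of products
\[
\gamma_{j_1}\cdots\gamma_{j_{2g-2+n}}\;e_{i_1}(x_1)\cdots e_{i_n}(x_n),\qquad i_1,\dots,i_n<0,
\]
of depth at most $3g-3+n$. The coefficients belong to $\N[R]$, and depend neither on the model nor on $L$.
\end{proposition}

\begin{proof}
We proceed by induction on $2g-2+n$, starting from Example~\ref{ex:first}. In all the other cases, a term of \eqref{eq:Q} contains at most one factor $\Omega_{0,2}$, and such terms come in equal pairs. They therefore only involve $K$, which we expand by \eqref{eq:K}. We then multiply out $\Gamma Q_{g,n}/\sigma$ by \eqref{eq:table} and discard the $e_j(x)$ with $j\geq0$. Finitely many terms remain, and no subtraction occurs. Each term gains exactly one factor $\gamma_j$.

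By \eqref{eq:table}, expanding $\gamma_je_j\cdot e_ie_{i'}/\sigma$ gives terms whose depth exceeds that of $e_ie_{i'}$ by at most $2$. The terms of $K$ have depth at most $-1$, which is the value of $3g-3+n$ at $(0,2)$. By induction, the terms of \eqref{eq:Q} thus have depth at most $3g-5+n$ before being multiplied out. The bound follows.
\end{proof}

\begin{proposition}\label{prop:TR}
For $(g,n)\ne(0,1)$, we have
\[
W_{g,n}=\frac{\Omega_{g,n}}{\sqrt{\sigma_1\cdots\sigma_n}}-\frac{\delta_{g,0}\,\delta_{n,2}}{2(x_1-x_2)^2}.
\]
\end{proposition}

\begin{proof}
We take this formula and Lemma~\ref{lem:disc} as definitions, and check Tutte's equation. The identity $(\xi_1\xi_2-4R)^2-\sigma_1\sigma_2=4R(x_1-x_2)^2$ gives
\[
W_{0,2}=\frac{2R}{\sqrt{\sigma_1\sigma_2}\,(\xi_1\xi_2-4R+\sqrt{\sigma_1\sigma_2})},\qquad W_{0,2}(x,x)=\frac R{\sigma^2}.
\]
Together with Proposition~\ref{prop:pos}, this shows that every $W_{g,n}$ is a power series in the $1/x_i$, with the required normalization.

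In \eqref{eq:tutte}, the terms containing $W_{g,n}$ add up to $(1-\mu)\sqrt\sigma\,W_{g,n}$. Let first $2g-2+n>0$. The part $-1/(2(x-y)^2)$ of $W_{0,2}(x,y)$ occurs twice in the quadratic sum, and cancels the part $W_{g,n-1}(x,I\setminus y)/(x-y)^2$ of the last sum. For $(g,n)=(0,3)$, a multiple of $(x-x_2)^{-2}(x-x_3)^{-2}$ is left over. Hence
\[
\mathcal E_{g,n}=\frac{(1-\mu)\,\Omega_{g,n}-x^\eta Q_{g,n}/\sigma}{\sqrt{\sigma_2\cdots\sigma_n}}+f,
\]
where $f$ is rational in $x$, with finite poles in $I$ only. The numerator is $(1-\mu)(\Omega_{g,n}-\Gamma Q_{g,n}/\sigma)$, so it has no pole at the zeros of $\sigma$. For $(g,n)=(0,2)$, we find similarly
\[
\mathcal E_{0,2}=\frac{(1-\mu)K}{2\sqrt{\sigma_2}}-\frac{V(x)}{2(x-x_2)^2}+x^\eta\,\partial_{x_2}\frac{W_{0,1}(x_2)}{x-x_2}.
\]
In all cases, $\mathcal E_{g,n}\prod_{y\in I}(x-y)^2$ is a polynomial in $x$. By its definition, $\mathcal E_{g,n}$ is a series in which one may set $x=y$. This polynomial and its derivative thus vanish at each $y\in I$, and $\mathcal E_{g,n}$ is itself a polynomial in $x$.
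\end{proof}

\subsection{Proof of Theorems~\ref{thm:main} and~\ref{thm:biv}(i)}
The expansions of $1/\xi$, of $1/\sqrt\sigma$ and of $\xi/\sigma=\xi^{-1}/(1-4R\xi^{-2})$ in powers of $1/x$ have coefficients in $\N[R,S]$. By Propositions~\ref{prop:pos} and~\ref{prop:TR}, for $2g-2+n>0$, each coefficient of $W_{g,n}$ belongs to $\N[R,S,\gamma_0,\gamma_1,\dots]$. By Lemma~\ref{lem:gamma}, it is $\N$-rational in $R$, $S$ and the $d_k$. The bound on the depth also shows that its denominator divides $\Delta^{5g-5+2n}$, which for $n=1$ is the exponent of Theorem~\ref{thm:old}.

Doubling the root edge turns a rooted map of genus $g\ge1$ into a map with one boundary of degree $2$, and this is a bijection. Rooted general maps are thus counted by $[x^{-3}]W_{g,1}$, and $BC_g=[x^{-2}]W_{g,1}$. As $e_j\sim x^j$, the latter is the coefficient of $e_{-1}$ in $\Omega_{g,1}$, which we take as $\Pi_g$. Its depth is at most $3g-2$, so it only involves $\gamma_j$ with $j\le6g-3$. Since $\Pi_g$ does not depend on $L$, the formula holds for unbounded degrees, coefficient by coefficient. This proves Theorem~\ref{thm:main}.

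To obtain $M_g$, we set $d_2=1$ and $d_k=0$ for $k\neq2$, see \cite[Section 2.3]{AL}. Then $\mu=x+S$, so $b=1$ and $a,\Delta$ are as in Theorem~\ref{thm:old}. From $\Gamma=-1+(a+S)(a+\xi)/(\Delta-\sigma)$ we read
\[
\gamma_0=\frac{aS+4R}\Delta,\qquad\gamma_{2j+1}=\frac{a+S}{\Delta^{j+1}},\qquad\gamma_{2j+2}=\frac{a(a+S)}{\Delta^{j+2}}\qquad(j\ge0).
\]
These belong to $\N[R,S,1/\Delta,a/\Delta]$. Finally, $1/a=1/(1-2S)$ is $\N$-rational, and so are $a/\Delta=a^{-1}/(1-4Ra^{-2})$ and $1/\Delta=a^{-1}\cdot a/\Delta$. This proves Theorem~\ref{thm:biv}(i).\qed

\begin{example}
On the torus, Example~\ref{ex:first} gives $BC_1=T_\bullet T_\circ\,\gamma_3$ for all face weights. For quadrangulations, this is Arqu\`es' formula $M_1=T_\bullet T_\circ(1-T_\bullet-T_\circ)/\Delta^2$.
\end{example}

\section{Maps with a prescribed scheme: proof of Theorem~\ref{thm:biv}(ii)}\label{sec:schemes}

The bijection of \cite{Lep} turns a map into a $4$-valent unicellular blossoming map. Erasing its trees, its vertices of interior degree $2$ and its root gives an unrooted scheme $\mathfrak u$, see \cite[Section 3.4]{AL}. The series $M_{\mathfrak u}$ counts the maps leading to $\mathfrak u$. Set
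\[
y_\bullet=T_\bullet/a,\qquad y_\circ=T_\circ/a,\qquad y=y_\bullet y_\circ,
\]
and let $D$ be the power series in $y$ such that $D=y(1+D)^2$. The series of Motzkin walks of \cite[Section 4.1]{AL}, evaluated at $(T_\bullet,T_\circ)$, are
\[
D_\bullet=y_\bullet(1+D),\qquad D_\circ=y_\circ(1+D),\qquad B=\frac1a\,\frac{1+D}{1-D}.
\]
Note that $D_\bullet D_\circ=D$. We use two results of \cite{AL}.
\begin{itemize}
\item The series $M_{\mathfrak u}$ is rational in $T_\bullet$ and $T_\circ$ \cite[Theorem 5.11]{AL}.
\item By \cite[Theorem 3.11, Lemmas 5.3 and 7.5]{AL}, it is a finite linear combination, with coefficients in $\Q_+$, of series
\[
T_\bullet^iT_\circ^j\,B^{e}\,D_\bullet^kD_\circ^l\prod_r\frac1{1-D^{C_r}},\qquad i,j,k,l\ge0,\quad C_r\ge1 .
\]
Here $e$ is the number of edges of $\mathfrak u$, and $i+j=2g-v$ is its number of rootable stems, $v$ being its number of vertices of interior degree $4$.
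\end{itemize}
Euler's formula gives $e=6g-3-v$, so that $e-i-j=4g-3$. Hence there is a \emph{finite} decomposition
\[
a^{4g-3}M_{\mathfrak u}=\sum_{s\ge0}y_\bullet^sf_s(y)+\sum_{s>0}y_\circ^sf_{-s}(y),
\]
in which each $f_s$ has nonnegative coefficients, and is an analytic function of $D$ for $|D|<1$.

The left-hand side has integer coefficients in $y_\bullet,y_\circ$, by \eqref{eq:T} and the relation $1/a=1+2y_\bullet+2y_\circ$. So the $f_s$ have coefficients in $\N$. The left-hand side is also rational in $y_\bullet,y_\circ$. Evaluating it at $(\theta y_\bullet,y_\circ/\theta)$ for enough numbers $\theta$ and solving a Vandermonde system shows that each $f_s$ is rational.

The map $D\mapsto D/(1+D)^2$ sends the unit disc conformally onto $\mathbb C\setminus[1/4,\infty)$. All the poles of $f_s$ are therefore real and positive. Either $f_s$ is a polynomial or Theorem~\ref{thm:soi} applies, and in both cases $f_s$ is $\N$-rational. Since $1/a$, $y_\bullet$ and $y_\circ$ are $\N$-rational in $T_\bullet$ and $T_\circ$, so is $M_{\mathfrak u}$.\qed

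\section{Constellations and hypermaps: proof of Theorem~\ref{thm:hyp}}\label{sec:hyp}

\subsection{Definitions}
Fix $m\ge1$. Consider the tuples $(\alpha,\beta,\pi_1,\dots,\pi_m)$ of permutations of $\{1,\dots,n\}$ whose product is the identity and which generate a transitive group. Their genus is defined by
\[
\cyc\alpha+\cyc\beta+\sum_c\cyc\pi_c=mn+2-2g,
\]
where $\cyc$ is the number of cycles. A cycle of length $k$ has weight $p_k$ in $\alpha$ and $q_k$ in $\beta$, and a cycle of $\pi_c$ has weight $u_c$. Let $F(\bu)$ be the sum over $n\geq1$ of the weights of all tuples, multiplied by $\eps^{2g-2}/n!$. It is symmetric in $\bu=(u_1,\dots,u_m)$ and even in $\eps$. Frobenius' formula gives, see \cite{GJ,BCCG},
\begin{equation}\label{eq:frob}
e^{F}=\sum_\nu s_\nu(p/\eps)\,s_\nu(q/\eps)\prod_{(i,j)\in\nu}\prod_{c=1}^m\big(u_c+\eps(j-i)\big),
\end{equation}
where $\nu$ runs over partitions and the Schur functions are written in terms of power sums.

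\emph{Hypermaps} are the case $m=1$, and \emph{$m$-constellations} the case $q_k=0$ for $k\ge2$. A root is an element of $\{1,\dots,n\}$. The series $F^{(2)}=\sum_g\eps^{2g}F^{(2)}_g$ of \emph{doubly rooted} objects is thus obtained from $\eps^2F$ by multiplying the terms of size $n$ by $n^2$.

Let $\be_1,\dots,\be_m$ be the unit vectors, $\be_0=\mathbf 0$ and $\one=\sum_c\be_c$. For $\bn\in\N^m$, write $\nabla_\bn f(\bu)=f(\bu+\eps\bn/2)-f(\bu-\eps\bn/2)$. Let $\Psi(\bu;\eps)$ be the increment of $F$ when every $p_k$ is replaced by $p_k+\eps w^k$. After this substitution, we set $p_k=q_k=0$ for $k>L$. Define
\[
\rho_\bn=\nabla_\bn\nabla_\one F,\qquad\lambda_c=\nabla_{\be_c}\Psi,\qquad
\phi_\bn=\Psi\big(\bu+\tfrac\eps2(\bn+\one);\eps\big)+\Psi\big(\bu-\tfrac\eps2(\bn+\one);-\eps\big).
\]
These series contain no negative power of $\eps$, and $\rho_\bn$ and $\phi_\bn$ are even in $\eps$. Let $\tilde\phi_\bn$ be $\phi_\bn$ with $p$ and $q$ exchanged. For $\ell\ge1$, $0\le c\le m$ and $\bn=\ell\one-\be_c$, set
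\begin{equation}\label{eq:AB}
A_{\ell,c}=\sum_kq_k[w^{k-\ell}]e^{\tilde\phi_\bn},\qquad B_{\ell,c}=\sum_kp_k[w^{k-\ell}]e^{\phi_\bn}.
\end{equation}
Finally, write $\rho_c=\rho_{\be_c}$ and $H_c=e^{\rho_c}$. Our unknown is the finite vector
\[
\bU=(H_c,A_{\ell,c},B_{\ell,c})_{1\le c\le m,\ 1\le\ell\le L},
\]
which is even in $\eps$. The \emph{tree series} are the entries of $\bU_0=\bU|_{\eps=0}$. We will see that they are characterized by the following equations, where $R_c=u_cH_c$:
\begin{equation}\label{eq:mobiles}
\begin{gathered}
B_{\ell,c}=\sum_kp_k[\zeta^{k-\ell}]\prod_d\mathsf a_d^{\,k-\delta_{cd}},\qquad
A_{\ell,c}=\sum_kq_k[\zeta^{k-\ell}]\prod_d\mathsf b_d^{\,k-\delta_{cd}},\\
R_c=u_c+\sum_kp_k[\zeta^{k}]\prod_d\mathsf a_d^{\,k-\delta_{cd}}.
\end{gathered}
\end{equation}
Here $\mathsf a_c=1+\sum_\ell A_{\ell,c}\,\zeta^\ell\prod_dR_d^{\ell-\delta_{cd}}$, and $\mathsf b_c$ is defined likewise with $B_{\ell,c}$. Up to normalization, these are the equations of mobiles \cite{BDG}, or of slices \cite{AB,BCCG}. For $m=2$ and $q_k=\delta_{k,1}$, they reduce to \eqref{eq:Tgen}.

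\subsection{The string equations}
The material of this subsection is standard. Let $I_\ell=\{-\frac{\ell-1}2,-\frac{\ell-3}2,\dots,\frac{\ell-1}2\}$, and set $u^{[\ell]}=\prod_{i\in I_\ell}(u+\eps i)$ and $\bu^{[\bn]}=\prod_cu_c^{[n_c]}$.

Assign the $m$ colors bijectively to the residue classes modulo $m$, and let $c(h)$ be the color of the integer $h$. Let $t_0=0$, let $t_1,\dots,t_{m-1}$ be indeterminates, and impose $t_{h+m}=t_h+\eps$. Let $\bt_h$ be the vector with entries $t_{h-m+1},\dots,t_h$, each placed according to its color. For $i\le j$, set $\bu_{ij}=(\bt_i+\bt_{j+m})/2$, and let $\bn_{ij}$ count the integers of each color in $(i,j]$. Then
\[
\bt_j=\bt_i+\eps\bn_{ij}\qquad\text{and}\qquad t_{i+1}\cdots t_j=\bu_{ij}^{[\bn_{ij}]}.
\]

Define bilinear forms by $\langle\mathsf x^i,\mathsf y^j\rangle_0=\delta_{ij}t_1\cdots t_i$ and
\[
\langle f,\tilde f\rangle=\Big\langle f\,e^{\sum_kp_k\mathsf x^{mk}/k\eps},\ \tilde f\,e^{\sum_kq_k\mathsf y^{mk}/k\eps}\Big\rangle_0 .
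\]
Note that $\langle\mathsf x^i,\mathsf y^j\rangle=0$ unless $i\equiv j$ modulo $m$. Let $i,j$ run over the integers of $[0,h)$ congruent to $h$. The Cauchy--Binet and Jacobi--Trudi formulas turn \eqref{eq:frob} into
\begin{equation}\label{eq:det}
\det\big(\langle\mathsf x^i,\mathsf y^j\rangle\big)=e^{F(\bt_h)}\,\det\big(\langle\mathsf x^i,\mathsf y^j\rangle_0\big).
\end{equation}
Hence there are monic polynomials $P_i,\tilde P_i$ of degree $i$ such that $\langle P_i,\tilde P_j\rangle=\delta_{ij}\kappa_i$, where $\kappa_i=t_1\cdots t_i\,e^{F(\bt_{i+m})-F(\bt_i)}$. Consider the matrices
\[
X_{ij}=\langle\mathsf xP_i,\tilde P_j\rangle/\kappa_j,\qquad Y_{ij}=\langle P_i,\mathsf y\tilde P_j\rangle/\kappa_j,\qquad G=\sum_{r\ge0}x^{-r-1}X^r,
\]
and put $w=x^{-m}$. The only nonzero entries of $X$ above the diagonal are $X_{i,i+1}=1$. The only ones of $Y$ below the diagonal are $Y_{i+1,i}=\kappa_{i+1}/\kappa_i$.

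\begin{lemma}\label{lem:string}
Let $0\le i\le j$ and $\bn=\bn_{ij}$.
\begin{enumerate}
\item[(a)] We have $G_{ij}=x^{i-j-1}e^{\phi_\bn(\bu_{ij})}$ and $\kappa_j/\kappa_i=\bu_{ij}^{[\bn]}e^{\rho_\bn(\bu_{ij})}$.
\item[(b)] If $j-i=m\ell-1$ and $c=c(i)$, then $Y_{ij}=B_{\ell,c}(\bu_{ij})$ and $X_{ji}=A_{\ell,c}(\bu_{ij})\,\kappa_j/\kappa_i$. For the other values of $j-i$, both entries vanish.
\end{enumerate}
Moreover, for $h\geq1$,
\begin{equation}\label{eq:cut}
xG_{hh}=1+\sum_{i\le h\le j}G_{ij}X_{ji},\qquad Y_{h,h-1}=t_h+\sum_{i<h\le j}Y_{ij}X_{ji}.
\end{equation}
\end{lemma}

\begin{proof}
Replacing $p_k$ by $p_k\mp\eps w^k$ multiplies the first argument of the form by $(1-w\mathsf x^m)^{\pm1}$. Row operations in \eqref{eq:det} then give Heine's formulas
\[
P_i(x)=x^ie^{\Psi(\bt_i;-\eps)},\qquad\big\langle(x-\mathsf x)^{-1},\tilde P_j\big\rangle/\kappa_j=x^{-j-1}e^{\Psi(\bt_{j+m};\eps)}.
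\]
Their product is $G_{ij}$, because $(P_i(x)-P_i(\mathsf x))/(x-\mathsf x)$ has degree less than $j$ in $\mathsf x$. This is the first part of (a). The second one follows from the value of $\kappa_i$.

For $\langle\cdot,\cdot\rangle_0$, the multiplication by $\mathsf y$ is adjoint to the operator $\delta:\mathsf x^i\mapsto t_i\mathsf x^{i-1}$, which satisfies $\delta(\mathsf x^{mk}f)=\mathsf x^{mk}\delta f+k\eps\,\mathsf x^{mk-1}f$. Setting $Z=\sum_kp_kX^{mk-1}$, we obtain $Y_{ij}=Z_{ij}+\langle\delta P_i,\tilde P_j\rangle/\kappa_j$ for all $i,j$. Thus
\begin{equation}\label{eq:string}
Y_{ij}=Z_{ij}\quad(i\le j),\qquad Y_{h,h-1}=t_h+Z_{h,h-1}.
\end{equation}
With (a), this gives the value of $Y_{ij}$. Exchanging $p$ and $q$ gives that of $X_{ji}$.

If $C$ is a series in $X$, the identity $\sum_{i<h}(XC-CX)_{ii}=0$ reads $C_{h,h-1}=\sum_{i<h\le j}C_{ij}X_{ji}$. We apply it to $C=G$, together with $xG=1+GX$, and to $C=Z$. This gives \eqref{eq:cut}.
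\end{proof}

\begin{remark}\label{rem:transfer}
Through (a) and (b), a relation between entries near a height $h$ becomes a relation between the series $\phi,\rho,A,B$, evaluated at translates of a base point $\bu$. Each coefficient in $p,q,w$ of such a relation is polynomial in $\bu$. When $h$ runs over the large integers of a residue class, the base points form a Zariski-dense set. Hence the relation holds for an indeterminate $\bu$. It holds for each of the $m!$ assignments of colors, and we may average over them. Applying this to \eqref{eq:string} and to its analogue for $X$, and setting $\eps=0$, we obtain \eqref{eq:mobiles}.
\end{remark}

\subsection{A key tool to prove positivity: averaging}
Let $\tau$ be uniform on $I_\ell$. Independently, order uniformly at random a set of colors containing a given color $c$. For the other colors $d$ of this set, let $s_d=1$ if $d$ comes before $c$, and $s_d=-1$ otherwise. Let $\mathcal A_\ell$ be the set of random variables that are polynomials, with coefficients in $\Q_+$, in the $s_d$ and in the elementary symmetric functions of the $\ell$ numbers $\tau+i$, $i\in I_\ell$.

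\begin{lemma}\label{lem:avg}
Every element of $\mathcal A_\ell$ has a nonnegative expectation. Moreover, $\mathcal A_\ell$ contains $\tau$ and the coefficients, in $u$ and $\eps$, of the polynomials
\[
(u+\eps\tau)^{[\ell]},\qquad(u+\eps\tau)^{[\ell]}/u,\qquad(u+\eps\tau+\eps s_d/2)^{[\ell]},\qquad(u+\eps\tau)^{[\ell-1]}.
\]
\end{lemma}

\begin{proof}
Generate the order by independent uniform variables on $[0,1]$. A product of $r$ distinct signs $s_d$ then has expectation $\int_0^1(2v-1)^r\,dv\ge0$.

The sets $\tau+I_\ell$ are the sets of contents of the $\ell$ hook partitions of $\ell$. By Jucys' theorem \cite{Juc}, the $r$-th elementary symmetric function of the contents of $\nu$ is the scalar by which the sum of the permutations with $\ell-r$ cycles acts in the irreducible representation $\nu$. A product of such functions is thus the scalar $\omega_\nu(z)$ attached to a central element $z$ of $\Q[\mathfrak S_\ell]$ with nonnegative coefficients. Let $C$ be the sum of the $\ell$-cycles. The character of an $\ell$-cycle is $\pm1$ on hooks and $0$ on the other partitions. Therefore the coefficient of the identity in $C^2z$ is
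\[
\frac1{\ell!}\sum_\nu(\dim\nu)^2\,\omega_\nu(C)^2\,\omega_\nu(z)=\frac{(\ell-1)!^2}{\ell!}\sum_{\nu\text{ hook}}\omega_\nu(z).
\]
This coefficient is nonnegative, which proves the first claim by independence.

The first elementary symmetric function is $\ell\tau$, and $0\in\tau+I_\ell$. This settles the cases of $\tau$ and of the first three polynomials. The last one is the image of the first one under $f\mapsto\big(f(u+\eps/2)-f(u-\eps/2)\big)/(\ell\eps)$, an operator with nonnegative coefficients in the monomial basis.
\end{proof}

\subsection{A subtraction-free system}
Write $\partial_c=\partial/\partial u_c$.

\begin{definition}
A \emph{positive expression} is a polynomial with coefficients in $\Q_+$ in $\eps,\bu,p,q$, the entries of $\bU$ and their derivatives of all orders in $\bu$, in which every monomial containing a derivative also contains $\eps$. We denote by $\cK_N$ the set of series congruent modulo $\eps^N$ to a positive expression.
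\end{definition}

The set $\cK_N$ is closed under sums and products, and $\eps\partial_c\cK_N\subset\cK_{N+1}\subset\cK_N$. It is closed under taking the even part in $\eps$, since $\bU$ is even. If $f\in\cK_N$ is divisible by $\eps$, then $e^f\in\cK_N$. By Taylor's formula, if $f\in\cK_N$, then $f(\bu+\eps\bv)$ is congruent modulo $\eps^N$ to a polynomial in $\bv$ with coefficients in $\cK_N$. We write this as $f(\bu+\eps\bv)\in\cK_N[\bv]$.

\begin{proposition}\label{prop:system}
For hypermaps and for constellations, and for every $N\geq1$, the series $H_c-1$ ($c\geq1$) and $A_{\ell,c}$, $B_{\ell,c}$ ($c\geq0$) are congruent modulo $\eps^N$ to positive expressions in which every monomial contains some $p_k$ or $q_k$. Moreover, for all $\bn\in\N^m$,
\begin{equation}\label{eq:rhopos}
e^{\rho_\bn(\bu+\eps\bv)}\in\prod_cH_c^{n_c}\cdot\cK_N[\bv].
\end{equation}
\end{proposition}

\begin{proof}
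Assume that $\eps\partial_d\rho_c\in\cK_N$ for all $c$ and $d$, which is trivial for $N=1$. We prove the proposition for $N$, and then this assumption for $N+1$.

\smallskip\noindent\emph{Step 1: the series $\rho_\bn$.} The definitions give the telescoping relations
\begin{align}
\rho_{\bn+\be_c}(\bu)&=\rho_\bn(\bu-\tfrac\eps2\be_c)+\rho_c(\bu+\tfrac\eps2\bn),\label{eq:tel1}\\
\phi_{\bn+\be_c}(\bu)&=\phi_\bn(\bu-\tfrac\eps2\be_c)+\lambda_c\big(\bu+\tfrac\eps2(\bn+\one)\big).\label{eq:tel2}
\end{align}
The left-hand sides are even in $\eps$, so we may replace the right-hand sides by their even parts. Since $\rho_\bn$ and $\phi_\bn$ are even, we may then replace $\bu-\frac\eps2\be_c$ by $\bu+\frac\eps2\be_c$. By induction on $\bn$, the difference $\rho_\bn(\bu+\eps\bv)-\sum_cn_c\rho_c(\bu)$ is thus a nonnegative combination of terms $\bv^{\mathbf j}\eps^{|\mathbf i|}\partial^{\mathbf i}\rho_c$ with $\mathbf i\ne\mathbf 0$. Taking the exponential gives \eqref{eq:rhopos}.

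\smallskip\noindent\emph{Step 2: the series $\lambda_c$.} Let $c(h)=c$, and take the base point $\bu=(\bt_{h+m-1}+\bt_{h+m})/2$. By Lemma~\ref{lem:string}(a),
\[
e^{\lambda_c(\bu)}=xG_{h-1,h}/G_{h-1,h-1}.
\]
The entries of $xG$ count walks in which a step $j\to i$ has weight $X_{ji}/x$. These walks go up by unit steps only. Cutting them at their last visit to $h-1$ gives $\lambda_c=-\log(1-E)$, where $E$ counts the nonempty walks from $h$ to $h$ that stay strictly above $h$ in between.

A step $j\to i$ of such a walk with $i\le j$ satisfies $i\ge h$ and $j\ge h+m-1$, and
\[
X_{ji}=t_{i+1}\cdots t_j\,\big(e^{\rho_{\bn_{ij}}}A_{\ell,c(i)}\big)(\bu_{ij}),\qquad\bu_{ij}=(\bt_j+\bt_{i+m})/2 .
\]
The entries of $\bu_{ij}-\bu$, and the differences $t_r-u_{c(r)}$ for $r>h$, are all nonnegative multiples of $\eps$. Hence $X_{ji}\in\cK_N$. It follows that $E$ and $\lambda_c$ belong to $w\cK_N[[w]]$.

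\smallskip\noindent\emph{Step 3: the series $\phi_\bn$.} We show by induction on $k$ that $\phi_{\mathbf 0}\in w\cK_N[[w]]$ modulo $w^k$. This is clear for $k=1$. If it holds for $k$, then Step 2 and the even part of \eqref{eq:tel2} give, for all $\bn$,
\begin{equation}\label{eq:phipos}
\phi_\bn(\bu+\eps\bv)-\phi_{\mathbf 0}(\bu)\in w\,\cK_N[\bv][[w]]\quad\text{modulo }w^k .
\end{equation}

We use the first identity of \eqref{eq:cut}, with base point $\bu=\bu_{hh}$. Fix $\ell$ and $c$, and let $\bn=\ell\one-\be_c$. There are $\ell$ intervals $[i,j]$ containing $h$ with $j-i=m\ell-1$ and $c(i)=c$. Write $\bu_{ij}=\bu+\eps\bv$, so that $\eps\bv=\eps\bn/2-(\bt_h-\bt_i)$. For these intervals,
\[
v_c=\tau,\qquad v_d=\tau+s_d/2\quad(d\ne c),
\]
where $\tau$ runs over $I_\ell$, and the signs $s_d$ are given by the order of the colors in $(h-m,h]$. We average over the assignments of colors as in Remark~\ref{rem:transfer}, and divide by $xG_{hh}=e^{\phi_{\mathbf 0}(\bu)}$. This yields
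\[
1-e^{-\phi_{\mathbf 0}(\bu)}=\sum_{\ell\ge1}\sum_{c=1}^m\ell\,w^\ell\;\mathbb E\Big[(\bu+\eps\bv)^{[\bn]}\cdot\big(e^{\rho_\bn}A_{\ell,c}\big)(\bu+\eps\bv)\cdot e^{\phi_\bn(\bu+\eps\bv)-\phi_{\mathbf 0}(\bu)}\Big].
\]
By \eqref{eq:rhopos}, \eqref{eq:phipos} and Lemma~\ref{lem:avg}, the bracket is, modulo $w^k$ and $\eps^N$, a sum of elements of $\cK_N[[w]]$ multiplied by elements of $\mathcal A_\ell$. The latter have nonnegative expectations. Since $\ell\geq1$, the right-hand side belongs to $w\cK_N[[w]]$ modulo $w^{k+1}$. Applying $f\mapsto-\log(1-f)$ completes the induction.

Hence every $e^{\phi_\bn}$ belongs to $\cK_N[[w]]$. The argument so far is symmetric in $p$ and $q$, so the same holds for $e^{\tilde\phi_\bn}$. By \eqref{eq:AB}, the claim on $A_{\ell,c}$ and $B_{\ell,c}$ follows.

\smallskip\noindent\emph{Step 4: the series $H_c$.} We use the second identity of \eqref{eq:cut}, with $c(h)=c$ and base point $\bu=\bu_{h-1,h}$. Then $t_h=u_c$ and $Y_{h,h-1}=u_cH_c$. Writing again $\bu_{ij}=\bu+\eps\bv$ and $\bn=\bn_{ij}$, we get
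\begin{equation}\label{eq:H}
1-\frac1{H_c}=\sum_{\ell\geq1}\ \sum_{\substack{i<h\le j\\ j-i=m\ell-1}}\frac{(\bu+\eps\bv)^{[\bn]}}{u_c}\cdot\frac{\big(e^{\rho_\bn}A_{\ell,c(i)}B_{\ell,c(i)}\big)(\bu+\eps\bv)}{H_c}.
\end{equation}
As $n_c\ge1$, the second factor belongs to $\cK_N[\bv]$ by \eqref{eq:rhopos}.

For hypermaps, $m=1$. For a fixed value of $n=j-i\geq1$, the shift $v$ runs over $I_n$, and we apply Lemma~\ref{lem:avg} to $\mathcal A_n$.

For constellations, only $\ell=1$ contributes, and there is one interval for each color $c'=c(i)\ne c$. It has $v_c=v_{c'}=0$ and $v_d=-s_d/2$ for the other colors $d$, the signs being given by the order of the colors in $(i,j]$. The first factor is $\prod_{d\ne c,c'}(u_d+\eps v_d)$. When we average over the assignments, this order is uniform, and $(-s_d)$ has the same law as $(s_d)$. We apply Lemma~\ref{lem:avg} to $\mathcal A_1$.

In both cases, $1-1/H_c\in\cK_N$. If we use for $A_{\ell,c(i)}$ the expression found in Step 3, every monomial contains some $q_k$. Multiplying by $H_c$ proves the claim on $H_c-1$. Finally,
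\[
\eps\partial_d\rho_c=H_c\cdot\eps\partial_d(1-1/H_c)\in\cK_{N+1},
\]
which completes the induction on $N$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:hyp}}
The operators $\eps k\partial_{p_k}$ and $\eps l\partial_{q_l}$ multiply the arguments of the bilinear form by $\mathsf x^{mk}$ and $\mathsf y^{ml}$. We differentiate the logarithm of \eqref{eq:det} twice and express the result in the bases $(P_i)$ and $(\tilde P_j)$. This gives
\[
\eps^2kl\,\partial_{p_k}\partial_{q_l}F(\bt_h)=\sum_{\substack{i<h\le j\\ i\equiv j\equiv h}}(X^{mk})_{ij}(Y^{ml})_{ji}.
\]
Multiplying by $p_kq_l$ and summing produces $F^{(2)}$ on the left. For $j-i=m\ell$, we have $\bu_{ij}=\bt_h+\eps\tau\one$, where $\tau$ runs over $I_\ell$. By Lemma~\ref{lem:string}(a), its analogue for $Y$, and Remark~\ref{rem:transfer},
\[
F^{(2)}(\bu)=\sum_{\ell=1}^L\sum_{\tau\in I_\ell}(\bu+\eps\tau\one)^{[\ell\one]}\,\big(e^{\rho_{\ell\one}}A_{\ell,0}B_{\ell,0}\big)(\bu+\eps\tau\one).
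\]
Fix $N>2g$. Proposition~\ref{prop:system} and Lemma~\ref{lem:avg} show that $F^{(2)}\in\cK_N$.

By Proposition~\ref{prop:system} again, $\bU$ is congruent modulo $\eps^N$ to a vector $\Phi$ of positive expressions, whose nonconstant monomials all contain some $p_k$ or $q_k$. Its value $\Phi_0$ at $\eps=0$ contains no derivative. Let $J$ be the Jacobian matrix of $\Phi_0$ with respect to $\bU$, evaluated at $\bU_0$. Let $\mathcal P$ be the semiring generated by $\Q_+$, by $\bu,p,q$, and by the entries of $\bU_0$ and of $(1-J)^{-1}$. Every monomial of $J$ contains some $p_k$ or $q_k$. So the elements of $\mathcal P$ are $\Q_+$-rational functions of the weights and of the tree series.

The semiring $\mathcal P$ is closed under $\partial_c$, because
\[
\partial_c\bU_0=(1-J)^{-1}\frac{\partial\Phi_0}{\partial u_c},\qquad\partial_c(1-J)^{-1}=(1-J)^{-1}(\partial_cJ)(1-J)^{-1}.
\]
Write $\bU=\sum_k\eps^k\bU_k$, and extract the coefficient of $\eps^k$ in $\bU\equiv\Phi$, for $0<k<N$. It shows that $(1-J)\bU_k$ is a polynomial with coefficients in $\Q_+$ in $\bu,p,q$, in $\bU_0,\dots,\bU_{k-1}$ and in their derivatives. By induction, the entries of $\bU_k$ belong to $\mathcal P$. Hence so does $F_g^{(2)}=[\eps^{2g}]F^{(2)}$.\qed

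\begin{remark}\label{rem:open}
In genus $0$, the second root cannot be removed. Indeed, the exponent $n^{-5/2}$ of rooted planar maps cannot arise from a polynomial system with nonnegative coefficients \cite{BD}. Theorem~\ref{thm:main} suggests that one root is enough for constellations and hypermaps as soon as $g\ge1$, but we have not proved it.
\end{remark}

\end{document}
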